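\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lemma}[dfn]{Lemma}
\newtheorem{conj}[dfn]{Conjecture}
\newtheorem{claim}[dfn]{Claim}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{\bf\Large On the Erd\H{o}s--Rademacher problem for general graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the minimum density of a fixed graph $F$ in graphs of edge density $p$, where $p$ is close to $1$. If the girth of $F$ is even, then random graphs are known to be optimal. If it is odd, then Tur\'an graphs are known to be optimal at the densities $1-1/k$, but little is known between these densities unless $F$ is a disjoint union of cliques.

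For every graph $F$ whose girth is odd, we determine the minimum on an interval immediately below each large Tur\'an density. It is attained by a join of equal independent sets and a quasirandom bipartite graph. Immediately above these densities, the same construction is optimal if and only if $F$ has no induced even cycle. Both intervals occupy a fixed proportion of the gap between consecutive Tur\'an densities. This gives a counterpart, for general graphs, of a theorem of Lov\'asz and Simonovits on cliques.
\end{abstract}

\section{Introduction}
Rademacher proved in 1941 that one edge beyond Mantel's bound forces $\lfloor n/2\rfloor$ triangles in an $n$-vertex graph. Erd\H{o}s (see \cite{E62}) then asked how many cliques are forced by an arbitrary number of edges. Lov\'asz and Simonovits \cite{LS83} answered this when the edge density is slightly above a \emph{Tur\'an density} $1-1/k$, by showing that an extremal graph is obtained by placing a triangle-free graph inside one part of a complete multipartite graph. The asymptotic answer at all densities is due to Razborov \cite{R08}, Nikiforov \cite{N11} and Reiher \cite{R16}. For triangles, Liu, Pikhurko and Staden \cite{LPS20} found the exact answer in large graphs with density bounded away from $1$.

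Much less is known when cliques are replaced by other nonbipartite graphs. Mubayi \cite{M10}, Pikhurko and Yilma \cite{PY17}, and Liu and Mubayi \cite{LM} obtained sharp bounds for color critical graphs, when the number of edges exceeds the Tur\'an number by $o(n^2)$. Here we consider the opposite end of the range, and allow an arbitrary graph.

We write $v(F)$ and $e(F)$ for the numbers of vertices and edges of $F$. A \emph{graphon} is a symmetric measurable function $W\colon\Omega^2\to[0,1]$ on a probability space $\Omega$. We denote the homomorphism density of $F$ in $W$ by $t(F,W)$ and call $t(K_2,W)$ the density of $W$. Let
\[
\mu_F(p)=\min\{t(F,W): t(K_2,W)=p\}.
\]
The minimum is attained, and we call a graphon attaining it a \emph{minimizer}. The least number of labeled copies of $F$ in an $n$-vertex graph with $(p+o(1))\binom n2$ edges is $(\mu_F(p)+o(1))n^{v(F)}$; see \cite{L12}.

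If $F$ is a forest or its girth is even, then the local forms of Sidorenko's inequality due to Lov\'asz \cite{L11} and to Fox and Wei \cite{FW17} give $\mu_F(p)=p^{e(F)}$ for all $p$ sufficiently close to $1$. So at high densities the problem concerns the graphs whose shortest cycle is odd. Bennett, Dudek, Lidick\'y and Pikhurko \cite{BDLP} determined $\mu_{C_5}$ at the Tur\'an densities, and Im, Kim and Yang \cite{IKY} treated longer odd cycles. Very recently Kim proved the following.

\begin{thm}[Kim \cite{K26}]\label{thm-kim}
Let $F$ be nonbipartite. The balanced complete $k$-partite graphon is a minimizer for all sufficiently large $k$ if and only if the girth of $F$ is odd.
\end{thm}

We determine $\mu_F$ on intervals between the Tur\'an densities. As far as we know, among graphs whose girth is odd, positive values of $\mu_F$ on an interval were previously known only for disjoint unions of cliques.

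\subsection{The construction}
Throughout the paper we write
\[
\frac1{1-p}=k+\theta,\qquad k\in\mathbb N,\quad 0<\theta<1.
\]
A graphon is the \emph{join} of its restrictions to the parts of a partition if it equals $1$ between distinct parts. A set is \emph{independent} if the graphon vanishes on it. A \emph{uniform bipartite} graphon consists of two independent sets of equal measure, with a constant value between them. It is the limit of balanced quasirandom bipartite graphs.

\begin{dfn}
Let $B_k(x,\varrho)$ be the join of $k-1$ independent sets of measure $x$ and a uniform bipartite graphon with value $\varrho$ on the remaining set, of measure $y=1-(k-1)x$. Let
\[
\beta_F(p)=\min\left\{t(F,B_k(x,\varrho)) : 1-(k-1)x^2-y^2+\varrho y^2/2=p\right\},
\]
where $0\le x\le 1/(k-1)$ and $0\le\varrho\le1$.
\end{dfn}

The constraint says that $B_k(x,\varrho)$ has density $p$. Thus $\mu_F(p)\le\beta_F(p)$, and computing $\beta_F(p)$ is an explicit minimization in one variable. This construction was proposed for $C_5$ in \cite{BDLP}, and is conjectured to be optimal for all odd cycles; see \cite{KBLY}.

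\subsection{Below a Tur\'an density}
Our first result applies to every graph for which Theorem \ref{thm-kim} makes Tur\'an graphs optimal.

\begin{thm}\label{thm-below}
Let $F$ be a graph whose girth is odd. There exist $c>0$ and $k_0$, depending only on $F$, such that if $k\ge k_0$ and $1-c\le\theta<1$, then
\[
\mu_F(p)=\beta_F(p).
\]
Moreover, if $F$ is not a disjoint union of cliques, then every minimizer is the join of $k-1$ independent sets of equal measure and a regular bipartite graphon.
\end{thm}

\subsection{Above a Tur\'an density}
On the side studied by Lov\'asz and Simonovits, the answer depends on $F$. An \emph{even hole} is an induced cycle of even length.

\begin{thm}\label{thm-above}
Let $F$ be a graph whose girth is odd. There exist $c>0$ and $k_0$, depending only on $F$, such that if $k\ge k_0$ and $0<\theta\le c$, then
\[
\mu_F(p)=\beta_F(p)\quad\text{if and only if}\quad F\text{ has no even hole}.
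\]
Moreover, if $F$ is not a disjoint union of cliques, then every minimizer is a join of $k$ graphons. If in addition $F$ has no even hole, then $k-1$ of them are independent sets of equal measure and the last one is regular.
\end{thm}

For example, we obtain $\mu_F$ on both sides of every large Tur\'an density for all nonbipartite chordal graphs, including books and cliques with an edge removed, and for all wheels with an odd rim. For the octahedron, the Petersen graph, and the color critical graph obtained by adding an edge to the larger side of $K_{2,3}$, the construction is optimal on one side but not on the other. We do not determine $\mu_F(p)$ for $c<\theta<1-c$.

The proofs use two known ideas: the expansion of $t(F,W)$ in terms of $1-W$, which also underlies \cite{K26}, and variational conditions of the kind introduced by Razborov \cite{R08}. From the latter we obtain a function on pairs of vertices whose sign determines adjacency. An approximate evaluation of this function then gives exact information about a minimizer.

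\section{Proofs}
\subsection{Lemmas}
Reiher's theorem \cite{R16} says that all clique densities are minimized by the complete $(k+1)$-partite graphon of density $p$ with $k$ equal parts and one smaller part. Replacing its last two parts by a uniform bipartite graphon of the same density changes no clique density. This proves both theorems for disjoint unions of cliques.

From now on $F$ is not such a union, so it contains an induced \emph{cherry} (a path with two edges). Let $f=v(F)$, let $g$ be the girth of $F$, and let $a$ and $b$ be the numbers of cherries and $g$-cycles in $F$. If $g=3$, then $a>3b$.

We need the following two results.

\begin{thm}[Sidorenko \cite{S93}, Lov\'asz \cite{L11}]\label{thm-sid}
Let $H$ be bipartite and let $W$ be a graphon of density $p$. Then $t(H,W)\ge p^{e(H)}$ if $H$ is a forest, and also if $p$ is sufficiently close to $1$ in terms of $H$.
\end{thm}

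\begin{thm}[Alon and Kahale \cite{AK98}, see also \cite{KS06}]\label{thm-AK}
For each odd $\ell\ge3$ there are arbitrarily large $n$-vertex regular graphs of degree $\Theta(n^{2/\ell})$ that have no odd cycle of length at most $\ell$, and whose eigenvalues other than the degree are $O(n^{1/\ell})$ in absolute value.
\end{thm}

We allow the underlying space of a graphon to have any finite measure $M$. We then write $\hom(H,W)=\int\prod_{ij\in E(H)}W(x_i,x_j)$ and $t(H,W)=M^{-v(H)}\hom(H,W)$. Null sets are ignored. If $W$ is the join of $W[Y]$ and $W[\Omega\setminus Y]$, then
\begin{equation}\label{eq-join}
\hom(F,W)=\sum_{S\subseteq V(F)}\hom(F[S],W[Y])\,\hom(F-S,W[\Omega\setminus Y]).
\end{equation}

\begin{lemma}\label{lem-replace}
Let $W$ be a minimizer that is the join of $W[Y]$ and $W[\Omega\setminus Y]$, where the latter has positive $K_f$-density. Suppose that either
\begin{itemize}
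\item[(i)] $F$ has no even hole and $W[Y]$ has density at most $1/2$, or
\item[(ii)] $W[Y]$ is bipartite, and its average value between the two sides is sufficiently close to $1$.
\end{itemize}
Then $W[Y]$ is regular, and replacing it by the uniform bipartite graphon $B$ of the same density gives a minimizer.
\end{lemma}

\begin{proof}
We show that $\hom(H,B)\le\hom(H,W[Y])$ for every induced subgraph $H$ of $F$. This suffices by \eqref{eq-join}, since the second factors there are positive, and the inequality is strict for a cherry unless $W[Y]$ is regular. We may assume that $H$ is connected and bipartite, with $v\ge2$ vertices and $e$ edges. In case (i), $H$ is a tree and Theorem \ref{thm-sid} applies.

In case (ii), let the sides have measures $y_1,y_2$, and let $A$ be the restriction of $W$ to their product, with average $\varrho$. The graphon $((x,y),(x',y'))\mapsto A(x,y')A(x',y)$ has density $\varrho^2$. Its $H$-density is the product of the densities of $H$ in $A$ for the two ways of assigning the sides. By Theorem \ref{thm-sid} and the AM--GM inequality,
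\[
\hom(H,W[Y])\ge2(y_1y_2)^{v/2}\varrho^e=2(y_1y_2\varrho)^{v/2}\varrho^{e-v/2}.
\]
The value $\varrho'$ of $B$ satisfies $((y_1+y_2)/2)^2\varrho'=y_1y_2\varrho$, so $\varrho'\le\varrho$. Since $e\ge v/2$, the right-hand side is at least $\hom(H,B)$.
\end{proof}

It is enough to prove the conclusions of the theorems for all late terms of an arbitrary sequence of minimizers $W$ along which $k\to\infty$ and either $\theta\to0$ or $\theta\to1$. We fix such a sequence. Implicit constants depend only on $F$, and all estimates are uniform over vertices and classes. Let $r=k$ if $\theta\to0$, and $r=k+1$ if $\theta\to1$.

Rescale $\Omega$ to have measure $M=k+\theta=r+o(1)$, and define
\[
U=1-W,\qquad u_x=U(x,\cdot),\qquad d(x)=\int u_x,\qquad \gamma=d-1,\qquad \Delta=\sup d.
\]
The scaling is chosen so that $\int\gamma=0$. We also regard $U$ as an operator on $L^2(\Omega)$, of norm at most $\Delta$, and write $U^j(x,y)$ for the kernel of its $j$th power. Let
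\[
D=\iint U^2(x,y)(1-U(x,y))=M+\|\gamma\|_2^2-\tr U^3.
\]
Expanding each factor $W=1-U$ gives
\begin{equation}\label{eq-expand}
t(F,W)=\sum_H(-1)^{e(H)}\prod_{C}M^{-v(C)}\hom(C,U),
\end{equation}
where $H$ ranges over the subgraphs of $F$ without isolated vertices, and $C$ over the components of $H$. Below, $C$ always denotes a connected subgraph of $F$ with at least one edge. We call $C$ \emph{secondary} if it is not an edge, a cherry or a $g$-cycle. A secondary tree has at least four vertices, and every other secondary graph has more than $g$.

\begin{lemma}\label{lem-count}
For every graphon $U$ with $\int\gamma=0$ and $\Delta=O(1)$ we have $\hom(C,U)=M+O(D+\|\gamma\|_2^2)$. If $C$ is a tree, then $\hom(C,U)=M+O(\|\gamma\|_2^2)$.
\end{lemma}

\begin{proof}
The count $\phi(x)$ of a tree rooted at $x$ is obtained from the function $1$ by taking products and applying $U$. Since $U\phi-1=U(\phi-1)+\gamma$, induction gives $\|\phi\|_\infty=O(1)$ and $\|\phi-1\|_2=O(\|\gamma\|_2)$. Adding a leaf at the root changes the total count by $\int\gamma\phi=\int\gamma(\phi-1)=O(\|\gamma\|_2^2)$. This proves the statement for trees.

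If $T$ is a spanning tree of $C$, then $\hom(T,U)-\hom(C,U)$ is nonnegative, and is at most a constant times a sum of terms $\iint U^\ell(x,y)(1-U(x,y))$ with $2\le\ell<f$. Along a walk $x_0,\dots,x_\ell$ we have
\[
U(x_0,x_1)(1-U(x_0,x_\ell))\le\sum_{i=2}^{\ell}U(x_0,x_{i-1})(1-U(x_0,x_i)).
\]
Multiplying by the remaining edges of the walk and integrating shows that each term is $O(D)$.
\end{proof}

Next we derive the variational conditions. For a function $u\colon\Omega\to[0,1]$ let $|u|=\int u$. For $w\in V(C)$, let $C_w(u)$ be the count of $C$ in $U$ in which $w$ is sent to a new vertex with $U$-neighborhood $u$. For an ordered edge $(w,w')$ of $C$, let $C_{ww'}(x,y)$ be the count of $C-ww'$ in $U$ in which $w,w'$ are sent to $x,y$.

\begin{lemma}\label{lem-variation}
There are numbers $\kappa_0$, $\lambda$ and $c_C$ such that every $u_x$ maximizes
\[
\Psi(u)=\langle u,U^{g-2}u\rangle-\lambda(|u|-1)^2-2\lambda\langle u,\gamma\rangle-2\kappa_0|u|+\sum_{C\ \mathrm{secondary}}c_C\sum_{w}C_w(u)
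\]
over all $u\colon\Omega\to[0,1]$. Here
\[
\lambda=(1+O(1/M))\frac{aM^{g-3}}{gb}\qquad\text{and}\qquad c_C=O(M^{g-v(C)}).
\]
Moreover, $\Delta=o(M)$.
\end{lemma}

\begin{proof}
For $w\in V(F)$ let $t_w(u)$ be the density of $F$ in $W$ when $w$ is sent to a new vertex with $W$-neighborhood $1-u$. Let $\Phi(u)=\sum_wt_w(u)$. The average of $(|u_x|,\Phi(u_x))$ over $x$ is $P=(1,f\cdot t(F,W))$.

No convex combination of points $(|u|,\Phi(u))$ lies directly below $P$. Otherwise, add new vertices of the corresponding types, forming a small proportion $s$ of the space. This lowers $t(F,W)$ by an amount linear in $s$, and changes the edge density only to second order. Mixing the result with the constant $0$ or $1$ restores the density at a second-order cost, contradicting minimality. Since $0<1<M$, the convex hull has a nonvertical supporting line at $P$. So for some $\tau$, almost every $u_x$ minimizes $\Phi(u)+\tau|u|$. We discard the exceptional null set.

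Expand $\Phi$ as in \eqref{eq-expand} and group the terms by the component containing the root. Up to an additive constant,
\[
\Phi(u)=\sum_C(-1)^{e(C)}\omega_CM^{1-v(C)}\sum_wC_w(u),\qquad\omega_C=t(F-V(C),W)=1-O(1/M).
\]
The inner sum is $2|u|$ for an edge, $|u|^2+2\langle u,d\rangle$ for a cherry, and $g\langle u,U^{g-2}u\rangle$ for a $g$-cycle. As $g$ is odd, the last expression has a negative coefficient. Dividing $\Phi(u)+\tau|u|$ by the total coefficient of $\langle u,U^{g-2}u\rangle$ gives $\Psi$, up to a constant.

Finally, $\Phi(u)=\chi(|u|/M)+O(1/M)$, where $\chi(s)=\sum_w(1-s)^{\deg_Fw}$ is strictly convex on $[0,1]$. If $|d(x)-d(y)|/M$ were bounded away from zero, then $(u_x+u_y)/2$ would give a smaller value of $\Phi(u)+\tau|u|$ than $u_x$ and $u_y$. Since some vertex has $d(y)\le1$, we get $\Delta=o(M)$.
\end{proof}

Put $h=(g-1)/2$. If $g=3$, then $\lambda\to a/(3b)>1$, and otherwise $\lambda\to\infty$. In both cases $\lambda-1\ge\lambda-h=\Theta(\lambda)$.

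Half of the gradient of $\Psi$ at $u_x$ is the function
\begin{equation}\label{eq-Kdef}
K(x,y)=U^{g-1}(x,y)-\lambda\gamma(x)-\lambda\gamma(y)-\kappa_0+\frac12\sum_{C\ \mathrm{secondary}}c_C\sum_{(w,w')}C_{ww'}(x,y).
\end{equation}
Therefore, for every $x$ and almost every $y$,
\begin{equation}\label{eq-sign}
K(x,y)>0\ \Rightarrow\ U(x,y)=1,\qquad K(x,y)<0\ \Rightarrow\ U(x,y)=0.
\end{equation}
In particular, if $d(x)>d(x')$, then there is a vertex $z$ such that
\begin{equation}\label{eq-exchange}
U(x,z)>U(x',z)\qquad\text{and}\qquad K(x,z)\ge0\ge K(x',z).
\end{equation}

\begin{lemma}\label{lem-degree}
We have $\Delta=O(1)$ and $\lambda\|\gamma\|_\infty=O(1)$. Moreover, there are numbers $\kappa=O(1)$ and $\nu$ such that for all $x,y$,
\begin{align}
&K(x,y)=U^{g-1}(x,y)-\lambda\gamma(x)-\lambda\gamma(y)-\kappa+O(1/M),\label{eq-K}\\
&U^g(x,x)-\lambda\gamma(x)^2-2\lambda(U\gamma)(x)-2\kappa\gamma(x)=\nu+O(1/M),\label{eq-V}\\
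&\lambda|\gamma(x)-\gamma(y)|=O(\|u_x-u_y\|_1+1/M).\label{eq-L}
\end{align}
\end{lemma}

\begin{proof}
Let $\delta=\inf d\le1$. If $C$ is a tree, then $\delta^{v(C)-2}\le C_{ww'}\le\Delta^{v(C)-2}$. So the secondary trees contribute to \eqref{eq-Kdef} a function that varies by $O(\lambda(\Delta-\delta)\Delta/M)=o(\lambda(\Delta-\delta))$. The other secondary graphs contribute $O(\Delta^{g-1}/M)=o(\Delta^{g-2})$. Also $0\le U^{g-1}\le\Delta^{g-2}$. Hence \eqref{eq-exchange} gives
\[
\lambda(\Delta-1)\le\lambda(\Delta-\delta)\le(1+o(1))\Delta^{g-2}.
\]
For $g=3$ this bounds $\Delta$, because $\lambda-1$ is bounded away from zero. For $g\ge5$ it gives $(\Delta-1)/\Delta=O((\Delta/M)^{g-3})=o(1)$. The first two assertions follow.

Let $\kappa=\kappa_0-\sum c_Ce(C)$, the sum being over secondary trees. For these trees $c_C=O(\lambda/M)$, and both $C_{ww'}$ and $C_w(u_x)$ are $1+O(\|\gamma\|_\infty)$. For the other secondary graphs $c_C=O(1/M)$. This proves \eqref{eq-K}, and $\kappa=O(1)$ since $K$ is neither everywhere positive nor everywhere negative. The same estimates, together with $\kappa-\kappa_0=O(\lambda/M)$, turn the fact that $\Psi(u_x)$ is independent of $x$ into \eqref{eq-V}. Lastly, \eqref{eq-L} follows from \eqref{eq-exchange} and \eqref{eq-K}.
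\end{proof}

Let $W'$ be any graphon on a space of measure $M$ that has density $p$ and whose complement $U'$ has bounded degrees. We mark its parameters by primes. Subtract the expansions \eqref{eq-expand} for $W$ and $W'$, changing one factor at a time. Every factor $M^{-v(C)}\hom(C,\cdot)$ is $O(1/M)$, so
\[
0\ge t(F,W)-t(F,W')=\sum_C(-1)^{e(C)}(1+O(1/M))M^{-v(C)}\bigl(\hom(C,U)-\hom(C,U')\bigr).
\]
Edges contribute zero. Define
\[
\mathcal E(U)=\lambda\|\gamma\|_2^2+\frac1g(M-\tr U^g),
\]
and define $\mathcal E(U')$ with the same $\lambda$. Multiplying by $M^g/(gb)$ and using Lemma \ref{lem-count} for trees, we get
\begin{equation}\label{eq-compare}
\mathcal E(U)\le\mathcal E(U')+O\Bigl(\frac1M\Bigr)\Bigl(\lambda\|\gamma\|_2^2+\lambda\|\gamma'\|_2^2+\sum_{C\text{ not a tree}}|\hom(C,U)-\hom(C,U')|\Bigr).
\end{equation}
One choice of $W'$ is the join of $k-1$ independent sets of measure $1$ and a uniform bipartite graphon of degree $\theta$ on a set of measure $1+\theta$. Here $\gamma'=0$, and the nonzero eigenvalues of $U'$ are $1$, with multiplicity $k$, and $\theta$. So $D'=\theta-\theta^3$, and
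\begin{equation}\label{eq-energy}
\mathcal E(U)\le\frac{\theta-\theta^g}{g}+O\Bigl(\frac1M\Bigr)\bigl(\lambda\|\gamma\|_2^2+D+\theta-\theta^3\bigr).
\end{equation}

For a partition $\Omega=V_1\cup\dots\cup V_r$, let $y_i$ be the measure of $V_i$. Let $J(x,y)$ be $1$ if $x,y$ are in the same class and $0$ otherwise.

\begin{lemma}\label{lem-partition}
There is a partition into $r$ classes such that $y_i=1+o(1)$ and $\|U-J\|_1=o(1)$.
\end{lemma}

\begin{proof}
We first show that $D+\|\gamma\|_2^2=o(1)$. For $g=3$ this follows from \eqref{eq-energy}, since $\mathcal E(U)=(\lambda-1/3)\|\gamma\|_2^2+D/3$. For $g\ge5$ we have $\|\gamma\|_\infty=O(M^{-2})$. So each eigenvalue $\alpha$ of $U$ satisfies $|\alpha|\le1+O(M^{-2})$, and hence
\[
\alpha^2-\alpha^g\ge\tfrac12(\alpha^2-\alpha^3)-O(M^{-2})\alpha^2.
\]
As $\sum\alpha^2\le M$, this gives $M-\tr U^g\ge D/2-O(1/M)$, and \eqref{eq-energy} applies again.

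The function
\[
\dist(x,y)=\int\bigl(u_x(1-u_y)+u_y(1-u_x)\bigr)=d(x)+d(y)-2U^2(x,y)
\]
satisfies the triangle inequality, and $\iint U\cdot\dist=2D$. Let $\eta\to0$ slowly. Call $x$ \emph{good} if $|\gamma(x)|\le\eta$ and $\int u_x(y)\dist(x,y)\,dy\le\eta^2$. The other vertices have measure $o(1)$.

If $x$ is good, then all but at most $\eta$ of the mass of $u_x$ lies in the ball $\{y:\dist(x,y)\le\eta\}$. So this ball has measure at least $1-2\eta$. If the balls of two good vertices $x,x'$ meet, then $\dist(x,x')\le2\eta$ and $U^2(x,x')\ge1-2\eta$. Otherwise $U^2(x,x')\le2\eta$ and $\dist(x,x')\ge2-6\eta$. Thus being at distance at most $2\eta$ is an equivalence relation on good vertices. Each class has measure at least $1-o(1)$, and at most $2\Delta^2$ because $\int U^2(x,y)\,dy\le\Delta^2$. Add the vertices that are not good to one of the classes.

For good pairs in different classes we have $U\le U\cdot\dist$. For good pairs in the same class we have $1-U\le2U^2\cdot(1-U)$. Hence $\|U-J\|_1\le4D+o(1)=o(1)$.

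For $x\in V_i$ we have $y_i-1=\gamma(x)-\int(U-J)(x,y)\,dy$. The integral is a bounded function of $x$ with $L^1$-norm $o(1)$, so $\sum(y_i-1)^2=o(1)$. Also $\sum y_i=M$ and $\sum y_i^2=M+o(1)$. Expanding the square shows that the number of classes is $M+o(1)$, so it equals $r$.
\end{proof}

We now remove all exceptional vertices from this description.

\begin{lemma}\label{lem-structure}
The partition can be chosen so that $y_i=1+o(1)$ and $\|u_x-\one_{V_i}\|_1=o(1)$ for every $x\in V_i$. Moreover, $\lambda\|\gamma\|_\infty=o(1)$, $-o(1)\le\kappa\le1+o(1)$, and
\begin{equation}\label{eq-KJ}
K(x,y)=J(x,y)-\kappa+o(1).
\end{equation}
Consequently, either $W$ is the join of the graphons $W[V_i]$, or all classes are independent in $W$.
\end{lemma}

\begin{proof}
Start with the partition from Lemma \ref{lem-partition}. Outside a set of measure $o(1)$, each $x\in V_i$ satisfies $\|u_x-\one_{V_i}\|_1=o(1)$. Call these vertices \emph{typical}. By \eqref{eq-L}, there are bounded numbers $\pi_i$ such that $\lambda\gamma=\pi_i+o(1)$ on the typical vertices of $V_i$.

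For any vertex $x$ let $s_i=\int_{V_i}u_x$. The operator $U-J$ has norm $o(1)$, so $U^g(x,x)=\langle u_x,U^{g-2}u_x\rangle=\sum s_i^2+o(1)$. Thus \eqref{eq-V} becomes
\[
\sum s_i^2-\lambda\gamma(x)^2-2\sum s_i\pi_i-2\kappa\gamma(x)=\nu+o(1).
\]
A typical vertex of $V_i$ has $\gamma(x)=o(1)$ and $\lambda\gamma(x)^2=o(1)$, and gives $1-2\pi_i=\nu+o(1)$. Since $\int\gamma=0$, it follows that $\pi_i=o(1)$ and $\nu=1+o(1)$. So \eqref{eq-KJ} holds for typical pairs, and \eqref{eq-sign} gives $-o(1)\le\kappa\le1+o(1)$. For every $x$ we now have
\begin{equation}\label{eq-profile}
\sum s_i^2=1+\lambda\gamma(x)^2+2\kappa\gamma(x)+o(1).
\end{equation}
Here $\sum s_i=1+\gamma(x)$ and $0\le s_i\le1+o(1)$. So the left-hand side is at most $1+\gamma(x)^2+o(1)$ if $\gamma(x)\ge0$, and at most $(1+\gamma(x))^2$ if $\gamma(x)<0$. In both cases the bounds on $\kappa$ give $(\lambda-1)\gamma(x)^2=o(1)$. Then \eqref{eq-profile} shows that $\sum s_i$ and $\sum s_i^2$ are both $1+o(1)$, so $s_i=1+o(1)$ for some $i$.

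Move each vertex that is not typical to this class $V_i$. Now all vertices are typical, and \eqref{eq-L} and \eqref{eq-K} give the remaining estimates. The last assertion follows from \eqref{eq-sign} and \eqref{eq-KJ}, according as $\kappa\ge1/2$ or $\kappa<1/2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-below}}
In this section $\eps=1-\theta\to0$ and $r=k+1$. We use the partition from Lemma \ref{lem-structure} and put $\sigma_i=1-y_i$, so that $\sum\sigma_i=\eps$.

\begin{proof}[Proof of Theorem \ref{thm-below}]
We first decide which alternative in Lemma \ref{lem-structure} holds.

\begin{claim}
All classes are independent in $W$.
\end{claim}

\begin{proof}
Otherwise $U$ vanishes between classes. Let $m_i=\int_{V_i^2}W$ and $m=\sum m_i$. Then $D=O(m)$, and $M=\sum y_i^2-m$ gives $\sum\sigma_i^2=\eps+m$. The average of $\gamma$ on $V_i$ is $-\sigma_i-m_i/y_i$, so
\[
\|\gamma\|_2^2\ge\sum(y_i\sigma_i^2+2\sigma_im_i)\ge(1-o(1))(\eps+m).
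\]
In particular, $\eps$ and $D$ are $O(\|\gamma\|_2^2)$. If $g=3$, then \eqref{eq-energy} gives $(\lambda-1/3-o(1))\|\gamma\|_2^2\le2\eps/3$, which is impossible as $\lim\lambda>1$. If $g\ge5$, then \eqref{eq-energy} and Lemma \ref{lem-count} give $\lambda\|\gamma\|_2^2=O(\|\gamma\|_2^2)$, which is also impossible.
\end{proof}

Thus $U=J+E$, where $E\ge0$ is supported on \emph{crossing} pairs, that is, pairs in different classes. For $x\in V_i$ we have
\[
d_E(x):=\int E(x,y)\,dy=\sigma_i+\gamma(x)=o(1).
\]
Let $\rho_i$ and $\gamma_i$ be the averages of $d_E$ and $\gamma$ over $V_i$, so that $\rho_i=\sigma_i+\gamma_i$. Let $e_{ij}=\int_{V_i\times V_j}E$. Since $\int\gamma=0$ and each crossing pair meets two classes,
\begin{equation}\label{eq-rho}
\sum y_i\rho_i=\eps-\sum\sigma_i^2,\qquad 0\le y_i\rho_i\le\eps/2.
\end{equation}
In particular, $\sum\rho_i^2\le(1/2+o(1))\eps^2$. Define
\[
N=(\lambda-1)\sum_i\int_{V_i}(\gamma-\gamma_i)^2+(\lambda-h)\sum_i\Bigl(\gamma_i+\frac{h\rho_i}{\lambda-h}\Bigr)^2,\qquad\Lambda=2h+\frac{h^2}{\lambda-h}.
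\]
Let $S=\eps^2+\sum\sigma_i^2+\|d_E\|_2^2$. Since $\lambda-h=\Theta(\lambda)$, we have $\Lambda=\Theta(1)$ and $S+\lambda\|\gamma\|_2^2=O(N+\eps^2)$.

The next claim does not use minimality. It holds for every $r$-partite graphon of density $p$ in which all $\sigma_i$ and $d_E(x)$ are $o(1)$.

\begin{claim}\label{claim-second}
If $C$ has $\mathrm{br}(C)$ bridges, then $\hom(C,U)=r-(v(C)-\mathrm{br}(C))\eps+O(S)$. Moreover,
\[
\mathcal E(U)\ge\frac{g-1}{g}\eps+N-\Lambda\sum\rho_i^2+o(N+\eps^2),
\]
with equality if $E$ is supported between two classes.
\end{claim}

\begin{proof}
Write each edge as $J+E$. The term with no factor $E$ is $\sum y_i^{v(C)}=r-v(C)\eps+O(S)$. A term with one factor $E$ vanishes unless that edge is a bridge, in which case it is $\eps+O(S)$ by \eqref{eq-rho}. In any other term, keep only a spanning tree that contains two of the factors $E$. The result is $O(\langle d_E,U^jd_E\rangle)=O(S)$ for some $j$. This proves the first assertion.

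For the $g$-cycle we compute the terms more precisely. Let $d_j(x)=\int_{V_j}E(x,y)\,dy$. There are $g$ pairs of adjacent edges, and each contributes $(1+o(1))\sum_j\|d_j\|_2^2$. There are $g(h-1)$ pairs of disjoint edges, and each contributes
\[
(1+o(1))\sum_{i\ne j}e_{ij}^2\le(1+o(1))\sum\rho_i^2.
\]
If $g\ge5$, then a term with at least three factors $E$ is $O(\|d_E\|_\infty\|d_E\|_2^2)=o(S)$, as we see by keeping a spanning path through three of them. If $g=3$, then the only such term is $\tr E^3\le\sum_{j\ne l}\langle d_j,d_l\rangle$. Since $d_E=\sum_jd_j$, in both cases
\[
\frac1g\tr U^g\le\frac rg-\eps+h\sum\sigma_i^2+\|d_E\|_2^2+(h-1)\sum\rho_i^2+o(S),
\]
with equality if $E$ is supported between two classes. The functions $d_E$ and $\gamma$ have the same variance on each class, and
\[
\lambda\gamma_i^2-h(\rho_i-\gamma_i)^2-h\rho_i^2=(\lambda-h)\Bigl(\gamma_i+\frac{h\rho_i}{\lambda-h}\Bigr)^2-\Lambda\rho_i^2.
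\]
Substituting into the definition of $\mathcal E(U)$ proves the claim.
\end{proof}

We compare $W$ with an $r$-partite graphon $W'$ of density $p$ in which $E'$ is constant between the first two classes and zero elsewhere. If $g\ge5$, take $\sigma_1'=\sigma_2'=\eps/2$ and all other $\sigma_i'=0$. Then $\gamma'=0$. If $g=3$, take $\sigma_1'=\sigma_2'=\lambda\eps/(2\lambda-2)$, and let the other $\sigma_i'$ be equal, so that they are $O(\eps/r)$. In both cases \eqref{eq-rho} gives $\rho_1'=\rho_2'=(1/2+o(1))\eps$, and $N'=o(\eps^2)$. By \eqref{eq-compare} and Claim \ref{claim-second},
\[
N+\Lambda\Bigl(\frac{\eps^2}2-\sum\rho_i^2\Bigr)\le o(N+\eps^2).
\]
Hence $N=o(\eps^2)$, $S=O(\eps^2)$ and $\sum\rho_i^2=(1/2+o(1))\eps^2$.

Order the classes so that $y_i\rho_i$ is nonincreasing. Then $\sum y_i\rho_i(\eps/2-y_i\rho_i)=o(\eps^2)$, all terms of this sum are nonnegative, and $y_i\rho_i\le\eps/3$ for $i\ge3$. Together with \eqref{eq-rho}, this gives
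\begin{equation}\label{eq-two}
\sum_{i\ge3}\rho_i=o(\eps)\qquad\text{and}\qquad\rho_1,\ \rho_2,\ e_{12}=(1/2+o(1))\eps.
\end{equation}
From $N=o(\eps^2)$ we also get
\begin{equation}\label{eq-sigma}
\sigma_i=\frac{\lambda}{\lambda-h}\rho_i+o(\eps)\qquad\text{for all }i.
\end{equation}
So almost all of $E$ lies between $V_1$ and $V_2$. To show that all of it does, we evaluate $K$ with error $o(\eps)$.

\begin{claim}\label{claim-fine}
There is a number $\kappa'$ such that for all crossing pairs $x,y$,
\begin{equation}\label{eq-fineK}
K(x,y)=U^{g-1}(x,y)-\lambda\gamma(x)-\lambda\gamma(y)-\kappa'+o(\eps).
\end{equation}
Moreover, $U^{g-1}=O(\eps)$ on crossing pairs, and for all $i$ and all $x\in V_i$,
\begin{equation}\label{eq-fine}
\lambda\gamma_i=-h\sigma_i+o(\eps),\qquad(\lambda-1)|\gamma(x)-\gamma_i|\le\rho_i+o(\eps).
\end{equation}
\end{claim}

\begin{proof}
Let $\zeta=\eps+\lambda\|\gamma\|_\infty=o(1)$. By \eqref{eq-sigma}, all $\sigma_i$ and $d_E(x)$ are $O(\zeta)$. We prove the claim with $\zeta$ in place of $\eps$ in the error terms. This suffices, since \eqref{eq-fine} then gives $\zeta\le O(\eps)+o(\zeta)$.

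For $x\in V_i$, every rooted count of a connected graph on $v$ vertices lies between $y_i^{v-1}$ and $\Delta^{v-1}$. So $C_w(u_x)=1+O(\zeta)$, and $C_{ww'}=1+O(\zeta)$ if $ww'$ is a bridge. A walk of length $\ell\ge2$ joining a crossing pair $x,y$ uses an edge of $E$. Bounding one of its other edges by $1$ and integrating the remaining ones gives $U^\ell(x,y)=O(\zeta)$. It follows that $C_{ww'}(x,y)=O(\zeta)$ if $ww'$ is not a bridge.

With these estimates, the proof of Lemma \ref{lem-degree} gives \eqref{eq-fineK} with error $O(\zeta/M)$. It also shows that the left-hand side of \eqref{eq-V} is constant up to $O(\zeta/M)$. We evaluate that left-hand side at $x\in V_i$. Since $E\ne0$, \eqref{eq-sign} and Lemma \ref{lem-structure} give $\kappa=o(1)$. So $\kappa\gamma(x)$ and $\lambda\gamma(x)^2$ are $o(\zeta)$. Next, $\lambda(U\gamma)(x)=\lambda\gamma_i+O(\zeta^2)$. A closed walk from $x$ that leaves $V_i$ uses two edges of $E$, and bounding a third edge by $1$ gives
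\[
U^g(x,x)=y_i^{g-1}+O(\zeta^2)=1-2h\sigma_i+O(\zeta^2).
\]
Hence $h\sigma_i+\lambda\gamma_i$ is independent of $i$ up to $o(\zeta)$. Its average with weights $y_i/M$ is $O(\eps/M)$, and the first part of \eqref{eq-fine} follows.

Let $x,x'\in V_i$ with $d(x)>d(x')$. The vertex $z$ in \eqref{eq-exchange} lies outside $V_i$, and $u_x-u_{x'}\le E(x,\cdot)$. So \eqref{eq-fineK} gives
\[
\lambda(\gamma(x)-\gamma(x'))\le\langle u_x-u_{x'},U^{g-2}(\cdot,z)\rangle+o(\zeta)\le d_E(x)+o(\zeta).
\]
Equivalently, $(\lambda-1)(\gamma(x)-\gamma(x'))\le d_E(x')+o(\zeta)$. Let $\gamma(x')$ approach its infimum on $V_i$. Then $d_E(x')$ approaches its infimum, which is at most $\rho_i$. This proves the second part of \eqref{eq-fine}.
\end{proof}

We next bound $\kappa'$ from below. On $V_1\times V_2$ we have $U<1$, and hence $K\le0$, outside a set of measure $O(\eps)$. By Claim \ref{claim-fine}, $K+\kappa'=O(\eps)$ on crossing pairs. Counting walks with exactly one crossing edge shows that the average of $U^{g-1}$ on $V_1\times V_2$ is at least $(g-1-o(1))e_{12}=(h-o(1))\eps$. Averaging \eqref{eq-fineK} therefore gives
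\begin{equation}\label{eq-kappa}
\kappa'\ge h(\eps+\sigma_1+\sigma_2)-o(\eps).
\end{equation}

Now let $x\in V_i$ with $i\ge3$, and let $y\in V_j$ with $j\ne i$. By \eqref{eq-two}, \eqref{eq-sigma} and \eqref{eq-fine}, both $\lambda\gamma$ and $d_E$ are $o(\eps)$ throughout $V_i$. Consider the first crossing edge of a walk of length $g-1$ from $x$ to $y$. The walks in which this is the last edge contribute at most $(1+o(1))d_E(y)$. The others contribute $O(\sup_{V_i}d_E)=o(\eps)$, as we see by bounding the last edge by $1$. Hence, by \eqref{eq-fineK} and \eqref{eq-fine},
\begin{align*}
K(x,y)&\le d_E(y)-\lambda\gamma(y)-\kappa'+o(\eps)\\
&=\sigma_j-(\lambda-1)\gamma(y)-\kappa'+o(\eps)\le2\rho_j+h\sigma_j-\kappa'+o(\eps).
\end{align*}
We have $h\ge1$, $2\rho_j\le\eps+o(\eps)$ and $\sigma_1+\sigma_2-\sigma_j\ge\eps/2-o(\eps)$. So \eqref{eq-kappa} gives $K(x,y)\le-\eps/2+o(\eps)<0$, and $W(x,y)=1$ by \eqref{eq-sign}.

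Therefore $W$ is the join of the $k-1$ independent sets $V_3,\dots,V_r$ and the bipartite graphon $W[V_1\cup V_2]$, whose average value between its sides is $1-O(\eps)$. Lemma \ref{lem-replace}(ii), applied to the union of two of the sets $V_3,\dots,V_r$, shows that they have equal measure. Applied to $V_1\cup V_2$, it shows that $W[V_1\cup V_2]$ is regular and that some $B_k(x,\varrho)$ is a minimizer.
\end{proof}

\subsection{Proof of Theorem \ref{thm-above}}
In this section $\theta\to0$ and $r=k$.

\begin{proof}[Proof of Theorem \ref{thm-above}]
Since $p>1-1/k$, the graphon $W$ is not $k$-partite. So by Lemma \ref{lem-structure} it is the join of $W[V_1],\dots,W[V_k]$, and these graphons have maximum degree $o(1)$.

\medskip
\textbf{Case 1:} $F$ has no even hole.

By Lemma \ref{lem-replace}(i), each $W[V_i]$ is regular, say of degree $z_i=o(1)$. Let $q_i=y_i-z_i$ be the degree of $U$ on $V_i$. Then $q_i=1+o(1/\lambda)$ by Lemma \ref{lem-structure}. By Lemma \ref{lem-replace}(i) again, we may replace every $W[V_i]$ by a uniform bipartite graphon, keeping $y_i$, $z_i$ and $q_i$.

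\begin{claim}\label{claim-one}
At most one $z_i$ is positive.
\end{claim}

\begin{proof}
We begin with an observation about $F$. A shortest even cycle of $F$, if there is one, has a chord. The chord splits it into two odd cycles, so its length is at least $2g-2$. In a graph without even cycles, two cycles share at most one vertex. Hence every $C$ is a tree, or has exactly one cycle and this cycle is odd, or has at least $2g-2$ vertices.

Suppose that $z_1,z_2>0$. Vary the first two classes, keeping them uniform bipartite, by
\[
y_i(s)=y_i\pm s,\qquad y_i(s)(q_i(s)-1)=y_i(q_i-1)\mp\frac{s}{2\lambda},
\]
with the upper signs for $i=1$ and the lower signs for $i=2$. This preserves the total measure and the density, and is possible for small $s$ of either sign. We show that the second derivative of $t(F,W)$ at $s=0$ is negative.

Consider either class, drop its index, and let dots denote derivatives with respect to its measure $y$. Then
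\[
\dot q=-\frac{1+o(1)}{2\lambda},\qquad\ddot q=-\frac{2\dot q}{y}=\frac{1+o(1)}{\lambda},\qquad\dot z=1-\dot q\ge1,\qquad\ddot z=-\ddot q.
\]
Let $Z_C(s)=\hom(C,U)$, which is a sum of contributions from the classes. Differentiating \eqref{eq-expand} gives
\begin{equation}\label{eq-hessian}
\frac{M^g}{gb}\frac{d^2t(F,W)}{ds^2}=\sum_C(-1)^{e(C)}\frac{1+o(1)}{gb}M^{g-v(C)}Z_C''+O\Bigl(\sum_{C,\tilde C}M^{g-v(C)-v(\tilde C)}|Z_C'Z_{\tilde C}'|\Bigr).
\end{equation}
For an edge, $Z_C$ is constant. For a tree with $j$ edges, a class contributes $yq^j$, whose derivative is $1+O(1/\lambda)$. The two classes move in opposite directions, so $Z_C'=O(1/\lambda)$. For all other $C$ we have $Z_C'=O(1)$. Thus the last term of \eqref{eq-hessian} is $O(M^{-3}/\lambda)$.

We now estimate the contribution of one class to the first sum.
\begin{itemize}
\item The second derivative of $yq^j$ is $j(j-1)yq^{j-2}\dot q^2$. So the cherries contribute $(1+o(1))/(2\lambda)$ in total, and the larger trees contribute $o(1/\lambda)$.
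\item The nonzero eigenvalues of $U$ on the class are $q$ and $z$. So the $g$-cycles contribute $-(1+o(1))/g$ times the second derivative of $q^g+z^g$. This contribution is at most $-(1-o(1))/\lambda-z^{g-2}$.
\item If a secondary graph $C$ has exactly one cycle, of odd length $\ell\ge g$, then its count in the class is $q^{v(C)-\ell}(q^\ell+z^\ell)$. Its contribution is $O((1/\lambda+z^{g-2})/M)$.
\item Every remaining $C$ has at least $2g-2$ vertices, and contributes $O(M^{2-g})=o(1/\lambda)$.
\end{itemize}
The total is negative, which contradicts minimality.
\end{proof}

So $k-1$ of the classes are independent. They have equal measure by Lemma \ref{lem-replace}(ii). This gives the asserted structure and shows that $\mu_F(p)=\beta_F(p)$.

\medskip
\textbf{Case 2:} $F$ has an even hole.

Let $2j$ be the least length of an even hole. Suppose that $\mu_F(p)=\beta_F(p)$ along a subsequence, and take the minimizers there to be of the form $W=B_k(x,\varrho)$. As $W$ is not $k$-partite, its $k+1$ defining independent sets have positive measure and $\varrho>0$. Each of these sets lies inside one class $V_i$, so some class is the union of two of them. Since degrees inside a class are $o(1)$, these two are not completely joined. Thus the uniform bipartite part of $W$ occupies a class $Y$. It has measure $y=1+o(1)$ and density $\xi$, where $0<\xi=o(1)$.

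Take a sufficiently large, fixed graph $G$ from Theorem \ref{thm-AK} with $\ell=2j-1$. Let $A_0$ be its step function, scaled to have integral $1$. Then $A_0$ is regular, it has zero density of odd cycles shorter than $2j$, and
\[
t(C_{2j},A_0)=1+O\bigl(v(G)^{1-2j/(2j-1)}\bigr)<2.
\]
Write $W[Y]=\xi A_1$, where $A_1$ equals $2$ between the halves of $Y$ and $0$ elsewhere. Then $t(C_{2j},A_1)=2$. Let $W'$ be obtained by replacing $W[Y]$ with $\xi A_0$. Since $\xi=o(1)$, this is a graphon of density $p$.

In \eqref{eq-join}, the term for $H=F[S]$ changes by
\[
(1+o(1))M^{f-v(H)}\xi^{e(H)}\bigl(t(H,A_0)-t(H,A_1)\bigr).
\]
This is zero if $H$ is a forest or has an odd cycle shorter than $2j$. In every other case a shortest cycle of $H$, being induced, has length at least $2j$. So $v(H)\ge2j$ and $e(H)\ge2j$, and $v(H)=2j$ only if $H=C_{2j}$. If $F$ has $n_{2j}\ge1$ holes of length $2j$, then
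\[
\hom(F,W')-\hom(F,W)=M^{f-2j}\xi^{2j}\Bigl(n_{2j}\bigl(t(C_{2j},A_0)-2\bigr)+o(1)\Bigr)<0.
\]
This contradiction shows that $\mu_F(p)<\beta_F(p)$.
\end{proof}

\section{Concluding remarks}
Our method does not reach the middle of the interval between two Tur\'an densities. There the complement of a minimizer need not be close to a union of cliques of measure $1$ in the sense of Lemma \ref{lem-partition}, and a different global argument is required. The two theorems suggest the following statement, which we have not been able to prove.

\begin{conj}
Suppose that the girth of $F$ is odd and that $F$ has no even hole. Then $\mu_F(p)=\beta_F(p)$ for all sufficiently large $k$ and all $0<\theta<1$.
\end{conj}

By Theorem \ref{thm-above}, the condition on even holes cannot be dropped. When $F$ has an even hole, Theorem \ref{thm-above} and \eqref{eq-join} reduce the problem just above a large Tur\'an density to the choice of sparse graphons inside the $k$ classes, together with the measures of the classes. The proof shows that pseudorandom graphs without short odd cycles do better there than quasirandom bipartite graphs. We do not know the optimal choice, even for the octahedron.

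\end{document}
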